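\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{rem}[theo]{Remark}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{The Akiyama--Watanabe Conjecture for Maximum Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a conjecture of Akiyama and Watanabe, five eighths of the vertices of any bipartite planar graph can be chosen so as to induce a forest. We prove this sharp bound for all such graphs of maximum degree four, and more generally whenever the vertices of the larger color class have degree at most four. The proof rests on a strengthening of the Four Color Theorem: if $I$ is an independent set of vertices of degree at most four in a planar graph, then the other vertices have a proper $4$-coloring in which each color class, together with $I$, induces a forest. We also prove the conjecture, with no restriction on degrees, under a Hamiltonicity condition. The general case remains open.
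\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. For a graph $G$, we write $|G|$ for its number of vertices and $a(G)$ for the maximum number of vertices in an induced forest of $G$. In 1979, Albertson and Berman \cite{AB} conjectured that $a(G)\ge |G|/2$ when $G$ is planar. This was disproved in 2026 by Jung \cite{Jung} and by Makarov \cite{Makarov}, and it fails even for $4$-connected graphs \cite{CGJ}. The bipartite counterpart, due to Akiyama and Watanabe \cite{AW}, dates from 1987.

\begin{conj}\label{conj}
Every bipartite planar graph $G$ satisfies $a(G)\ge 5|G|/8$.
\end{conj}

Disjoint copies of the $3$-cube show that $5/8$ cannot be increased.

Work on Conjecture \ref{conj} has gone in two directions. The first is to prove a smaller constant for all graphs. For triangle-free planar graphs, Salavatipour \cite{Sal} obtained $17/32$, Dross, Montassier and Pinlou \cite{DMP} obtained $6/11$, and Le \cite{Le} obtained $5/9$. For bipartite planar graphs, Wang, Xie and Yu \cite{WXY} used a long discharging argument to prove $a(G)\ge\lceil(4|G|+3)/7\rceil$, the best published bound that we know of.

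The second direction is to reach $5/8$ itself under an additional hypothesis. Alon, Mubayi and Thomas \cite{AMT} did so for all triangle-free graphs of maximum degree three. A recent theorem of Chen, Li and Wang \cite{CLW} gives $a(G)\ge 3|G|/4$ for planar graphs of girth at least six. Both results concern graphs with at most $3|G|/2$ edges, whereas a bipartite planar graph may have $2|G|-4$ edges. Our main result gives the conjectured constant for a class which reaches this density.

\begin{theo}\label{main}
Let $G$ be a bipartite planar graph with bipartition $(A,B)$, and suppose that every vertex of $B$ has degree at most $4$. Then
$$a(G)\ge |B|+|A|/4.$$
In particular, $a(G)\ge 5|G|/8$ if $|B|\ge|A|$.
\end{theo}

The degrees in $A$ are arbitrary. When both classes have degrees at most four, we obtain a weighted form as well.

\begin{theo}\label{four}
Every bipartite planar graph $G$ of maximum degree at most $4$ has eight induced forests such that each vertex lies in exactly five of them. Hence, for any nonnegative weights on $V(G)$, some induced forest carries at least $5/8$ of the total weight, and Conjecture \ref{conj} holds for $G$.
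\end{theo}

In the language of Bonamy, Kardo\v{s}, Kelly and Postle \cite{BKKP}, the largest fractional vertex-arboricity in this class is exactly $8/5$. In contrast to the case of maximum degree three, planarity is needed here (Remark \ref{fano}). The constant $5/8$ is also approached by graphs that contain no cube (Lemma \ref{tube}).

Both theorems follow from a coloring theorem which does not require $G$ to be bipartite. Its case $I=\emptyset$ is the Four Color Theorem.

\begin{theo}\label{color}
Let $G$ be a planar graph and let $I$ be an independent set of vertices of degree at most $4$ in $G$. Then $V(G)-I$ can be partitioned into four (possibly empty) independent sets $X_1,X_2,X_3,X_4$ such that $I\cup X_i$ induces a forest for each $i$.
\end{theo}

We do not settle Conjecture \ref{conj} in general. For an arbitrary bipartite planar graph, Theorem \ref{color} gives the conjectured bound up to an error which counts only vertices of degree at least five.

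\begin{coro}\label{general}
Let $G$ be a bipartite planar graph with $n_5$ vertices of degree $5$, $n_6$ vertices of degree $6$, and $n_{\ge7}$ vertices of degree at least $7$. Then
$$a(G)\ge \frac{5|G|-n_5-2n_6-3n_{\ge7}}{8}.$$
\end{coro}

By a different argument, we can replace the degree condition with a topological one.

\begin{theo}\label{curve}
Let $G$ be a bipartite plane graph with bipartition $(A,B)$. Suppose that some simple closed curve meets the drawing of $G$ in exactly $k$ points, all of which are vertices of $B$. Then
$$a(G)\ge \frac{|A|+3|B|+k}{4}.$$
In particular, $a(G)\ge5|G|/8$ if $k\ge(3|A|-|B|)/2$.
\end{theo}

To see what this condition means, let $G$ be a quadrangulation, and form a plane multigraph on $B$ by joining the two vertices of $B$ on each face of $G$. Every cycle of this multigraph is a curve as in Theorem \ref{curve}. So Conjecture \ref{conj} holds for $G$ whenever the multigraph on the larger color class is Hamiltonian.

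Our proofs use no discharging. For Theorem \ref{color}, we would like the neighbors of each vertex of $I$ to receive different colors. At a vertex of degree four, planarity lets us enforce this for five of the six pairs of neighbors, and we are free to decide which of the two opposite pairs is left out. We make these decisions so that the omitted pairs form a forest, and then apply the Four Color Theorem \cite{RSST}. That such a choice exists is essentially Ackerman's theorem \cite{Ack}, conjectured by Czap and Hud\'ak \cite{CH}, that a $1$-planar graph is the union of a planar graph and a forest. Our contribution is its application to induced forests.

For Theorem \ref{curve}, we use Nebesk\'y's min--max formula \cite{Neb} from the theory of maximum genus. The link between that theory and induced forests is well known for cubic graphs (see \cite{NSS}), and the same pairing of edges outside a spanning tree is used in \cite{CLW}.

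We fix some notation. The degree of a vertex $v$ is $d(v)$, and $v$ is a {\it $k$-vertex} if $d(v)=k$. The subgraph induced by $X\subseteq V(G)$ is $G[X]$, and $e(G)$ is the number of edges of $G$. We let $f(G)=|G|-a(G)$, the least number of vertices meeting all cycles of $G$. For connected $G$, we let $\beta(G)=e(G)-|G|+1$. In a multigraph, loops and pairs of parallel edges count as cycles.

Section 2 contains the two lemmas that we need. In Section 3 we prove Theorem \ref{color}. Section 4 gives examples showing that the results are sharp. The remaining statements are proved in Section 5.

\section{Two useful lemmas}

A {\it quadrangle} of a plane multigraph is a face which is an open disk (on the sphere) and whose boundary walk $v_1v_2v_3v_4v_1$ has length four. The four vertices need not be distinct. The pairs $v_1v_3$ and $v_2v_4$ are the {\it diagonals} of the quadrangle. The following is the form of Ackerman's theorem \cite{Ack} that we use, and we include a proof.

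\begin{lem}\label{diag}
Let $H$ be a loopless plane multigraph and let $\mathcal Q$ be a set of quadrangles of $H$. Then one diagonal can be chosen from each member of $\mathcal Q$ so that the $|\mathcal Q|$ chosen diagonals, regarded as edges, form a forest on $V(H)$.
\end{lem}

\pf We use induction on $|\mathcal Q|$, the case $\mathcal Q=\emptyset$ being trivial. Let $Q\in\mathcal Q$ have boundary walk $v_1v_2v_3v_4v_1$.

We claim that the ends of some diagonal of $Q$ are distinct and nonadjacent in $H$. Suppose that $v_1$ and $v_3$ are equal or adjacent. Draw an arc through $Q$ from the corner at $v_1$ to the corner at $v_3$, and if $v_1\ne v_3$, close it up with an edge $v_1v_3$ of $H$. This gives a simple closed curve $\gamma$ which meets $H$ only in $v_1$, $v_3$ and possibly that edge. Since $H$ has no loop, neither $v_2$ nor $v_4$ belongs to $\{v_1,v_3\}$; so neither lies on $\gamma$. The arc cuts $Q$ into two parts lying on different sides of $\gamma$, one incident with $v_2$ and the other with $v_4$. Hence $\gamma$ separates $v_2$ from $v_4$. Thus $v_2\ne v_4$, and no edge joins them, as such an edge would have to meet $\gamma$. This proves the claim.

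By symmetry, assume that $v_1$ and $v_3$ are distinct and nonadjacent. Add an edge $v_1v_3$ inside $Q$ and contract it. The resulting plane multigraph $H'$ is loopless, and the members of $\mathcal Q-\{Q\}$ are still quadrangles of $H'$. By induction, they have a choice of diagonals forming a forest $L'$ on $V(H')$. Let $L$ be the multigraph on $V(H)$ formed by the corresponding diagonals in $H$ and the diagonal $v_1v_3$ of $Q$. Contracting the non-loop edge $v_1v_3$ of $L$ gives $L'$. Hence $L$ is a forest.
\qed

\medskip

For the second lemma we need two classical results. For a connected graph $G$, let $\xi(G)$ be the minimum, over all spanning trees $T$ of $G$, of the number of components of $G-E(T)$ having an odd number of edges. This parameter was introduced by Xuong \cite{Xuong}. Nebesk\'y \cite{Neb} proved that
\begin{equation}\label{neb}
\xi(G)=\max_{D\subseteq E(G)}\big(c(G-D)+b(G-D)-|D|-1\big),
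\end{equation}
where $c(G-D)$ is the number of components of $G-D$, and $b(G-D)$ is the number of those components $P$ with $\beta(P)$ odd.

Kotzig \cite{Kotzig} proved that the edges of a connected graph with an even number of edges can be partitioned into pairs of adjacent edges. It follows that the edges of a connected graph with $q$ edges can be covered by $\lceil q/2\rceil$ vertices: add a pendant edge if $q$ is odd, and take the common end of each pair.

\begin{lem}\label{parts}
Every graph $G$ has vertex-disjoint connected subgraphs $P_1,\ldots,P_t$ (possibly $t=0$), each containing a cycle, such that
$$2f(G)\le\sum_{j=1}^t\big(e(P_j)-|P_j|+2\big).$$
\end{lem}

\pf Since $f$ is additive over components, we may assume that $G$ is connected. Let $T$ be a spanning tree attaining $\xi(G)$. The graph $G-E(T)$ has $\beta(G)$ edges. By Kotzig's result, applied to each of its components, these edges can be covered by at most $(\beta(G)+\xi(G))/2$ vertices. Deleting those vertices from $G$ leaves a subgraph of $T$. So $2f(G)\le\beta(G)+\xi(G)$.

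Let $D$ attain the maximum in (\ref{neb}), and let $P$ range over the components of $G-D$. Counting edges gives
$$\beta(G)=\sum_P\beta(P)+|D|-c(G-D)+1.$$
Therefore
$$2f(G)\le\sum_P\beta(P)+b(G-D)=\sum_P2\lceil\beta(P)/2\rceil.$$
A component which is a tree contributes $0$ to the last sum. Any other component $P$ contributes at most $\beta(P)+1=e(P)-|P|+2$.
\qed

\section{Coloring around 4-vertices}

In this section we prove Theorem \ref{color}. Fix a plane embedding of $G$. For each $v\in I$, let $v_1,\ldots,v_{d(v)}$ be the neighbors of $v$ in cyclic order. They are distinct, and none of them is in $I$. We modify the drawing at each $v\in I$ as follows.
\begin{itemize}
\item[(i)] If $d(v)\le1$, delete $v$.
\item[(ii)] If $d(v)=2$, replace the path $v_1vv_2$ by an edge $v_1v_2$.
\item[(iii)] If $d(v)\in\{3,4\}$, then for each $j$ draw a new edge $v_jv_{j+1}$ (indices modulo $d(v)$) closely along the path $v_jvv_{j+1}$, and delete $v$.
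\end{itemize}
Any parallel edges that arise are kept. Since $I$ is independent, the stars centered at its vertices meet only in their leaves, so the modifications can be made without crossings. The result is a loopless plane multigraph $H$ with vertex set $V(G)-I$ which contains $G-I$. Each $4$-vertex $v\in I$ leaves behind its own quadrangle $Q_v$, bounded by $v_1v_2v_3v_4v_1$.

Apply Lemma \ref{diag} to these quadrangles, and let $L$ be the resulting forest. After rotating the labels, we may assume that the edge of $L$ chosen from $Q_v$ is $v_1v_3$. Let $H^+$ be obtained from $H$ by drawing the {\it other} diagonal $v_2v_4$ inside each $Q_v$. Then $H^+$ is a loopless plane multigraph. By the Four Color Theorem, it has a proper coloring with color classes $X_1,X_2,X_3,X_4$. Each $X_i$ is independent in $G$, because $G-I\subseteq H^+$.

If $v\in I$ and $d(v)\le 3$, then the neighbors of $v$ are pairwise adjacent in $H^+$. If $d(v)=4$, then the same is true except possibly for the pair $v_1v_3$. Hence we have the following.

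\medskip
\noindent $(*)$ {\it If two neighbors of a vertex $v\in I$ have the same color, then $v$ is a $4$-vertex and they are the ends of the edge of $L$ chosen from $Q_v$.}
\medskip

Suppose that $G[I\cup X_i]$ contains a cycle. Both $I$ and $X_i$ are independent, so the cycle has the form $x_1u_1x_2u_2\ldots x_ru_rx_1$, where $r\ge2$, $x_j\in X_i$ and $u_j\in I$. By $(*)$, $x_jx_{j+1}$ is the edge of $L$ chosen from $Q_{u_j}$, with indices modulo $r$. These $r$ edges come from different quadrangles, and $x_1,\ldots,x_r$ are distinct. So the edges form a cycle in $L$ (a pair of parallel edges if $r=2$), a contradiction. This completes the proof of Theorem \ref{color}.
\qed

\section{Extremal examples}

Deleting two vertices from the $3$-cube leaves at least six edges on six vertices. So an induced forest of the cube has at most five vertices, and Theorem \ref{four} is sharp. Disjoint cubes, together with isolated vertices placed in $B$, give equality in Theorem \ref{main} whenever $|B|\ge|A|$ and $4$ divides $|A|$. The cube also gives equality in Theorem \ref{curve}, with $k=4$.

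Excluding the cube does not improve the constant in Theorem \ref{four}.

\begin{lem}\label{tube}
For each even $n\ge4$ there is an $n$-vertex quadrangulation $G$ of maximum degree at most $4$, with no subgraph isomorphic to the $3$-cube, such that $a(G)\le(5n+10)/8$.
\end{lem}

\pf Let $n=2k$. Take disjoint sets $L_1,\ldots,L_k$ of size two, called layers, and join $L_i$ completely to $L_{i+1}$ for $1\le i<k$. Suppose that the first $i\ge 2$ layers have been drawn as a quadrangulation with outer cycle on $L_{i-1}\cup L_i$. Join the two vertices of $L_i$ by two paths of length two in the outer face, one on each side of the drawing. This gives a drawing of the same kind for the first $i+1$ layers. So $G$ is a quadrangulation, and its maximum degree is at most $4$. In any nonempty subgraph, a vertex in the last layer used has degree at most $2$. Hence $G$ contains no cube.

Let $F$ be an induced forest, let $s_i=|V(F)\cap L_i|$, and let $s_0=s_{k+1}=0$. If $s_i=2$ then $s_{i-1}+s_{i+1}\le1$, since $F$ has no $4$-cycle. Consider a maximal interval of $\ell$ consecutive indices with $s_i>0$. Only its first and last index can have $s_i=2$, and they cannot both do so if $\ell=2$. Thus the sum of $s_i$ over the interval is at most $\ell+1$ if $\ell\le2$, and at most $\ell+2$ if $\ell\ge3$. In both cases it is at most $5(\ell+1)/4$. The numbers $\ell+1$, over all such intervals, add up to at most $k+1$. So $|F|\le5(k+1)/4=(5n+10)/8$.
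\qed

\begin{rem}\label{fano}\rm
Theorem \ref{four} fails without planarity. Join each point of the Fano plane to the four lines that miss it. This gives a $4$-regular bipartite graph on $14$ vertices in which any two vertices of the same class have exactly two common neighbors. Take nine vertices, $x$ in one class and $9-x$ in the other, where $2\le x\le4$. If $x=2$, they contain a $4$-cycle. If $x=3$, they span at least $12-3=9$ edges. If $x=4$, they span at least $16-6=10$ edges. So every induced forest has at most $8<5\cdot14/8$ vertices.
\end{rem}

\begin{rem}\rm
The degree bound in Theorem \ref{color} cannot be raised to $5$. Take a $5$-cycle, and let $I$ consist of two further vertices, each adjacent to the whole cycle. Any two vertices of the cycle form a $4$-cycle with $I$, so five sets $X_i$ are needed.
\end{rem}

\begin{rem}\rm
The Four Color Theorem may be hard to avoid in Theorem \ref{main}. Given a planar graph $H$, form $G$ by replacing each edge with two paths of length two, and let $B$ be the set of new vertices. Take a set of vertices meeting all cycles of $G$, and replace each of its vertices in $B$ by a neighbor. The result is a vertex cover of $H$. So Theorem \ref{main} implies that $H$ has an independent set of size at least $|H|/4$. To our knowledge, this has no proof independent of the Four Color Theorem; see \cite{CR}.
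\end{rem}

\section{Proofs of the bounds on $a(G)$}

\noindent{\it Proof of Theorem \ref{main}.} Apply Theorem \ref{color} with $I=B$. The sets $X_1,\ldots,X_4$ partition $A$, so one of them has at least $|A|/4$ vertices. Hence
$$a(G)\ge|B|+\frac{|A|}{4}=\frac{5|G|}{8}+\frac{3(|B|-|A|)}{8},$$
which gives both assertions.
\qed

\medskip

\noindent{\it Proof of Theorem \ref{four}.} Let $(A,B)$ be a bipartition of $G$. With $I=B$, Theorem \ref{color} gives four induced forests which cover each vertex of $B$ four times and each vertex of $A$ once. With $I=A$, it gives four induced forests which cover each vertex of $A$ four times and each vertex of $B$ once. Every vertex lies in exactly five of these eight forests. So their average weight is $5/8$ of the total weight.
\qed

\medskip

\noindent{\it Proof of Corollary \ref{general}.} Let $(A,B)$ be a bipartition of $G$, and let $b_5$, $b_6$ and $b_{\ge7}$ count the vertices of $B$ of the indicated degrees. For each $v\in B$ with $d(v)\in\{5,6\}$, select $d(v)-4$ neighbors of $v$. Let $D\subseteq A$ be the set of selected vertices; then $|D|\le b_5+2b_6$. Let $I$ be the set of vertices of $B$ with degree at most $6$ in $G$. It is independent, and its vertices have degree at most $4$ in $G-D$. Theorem \ref{color}, applied to $G-D$ and $I$, gives
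$$a(G)\ge|I|+\frac{|G|-|D|-|I|}{4}\ge|B|+\frac{|A|}{4}-\frac{b_5+2b_6+3b_{\ge7}}{4}.$$
The corresponding inequality holds with $A$ and $B$ exchanged, and the average of the two is the required bound.
\qed

\medskip

\noindent{\it Proof of Theorem \ref{curve}.} Let $\gamma$ be the curve, and let $R_1$ and $R_2$ be the two open regions that it bounds on the sphere. For $i=1,2$, let $A_i=A\cap R_i$ and $B_i=B\cap R_i$. Then $|A_1|+|A_2|=|A|$ and $|B_1|+|B_2|=|B|-k$.

Let $P$ be a connected subgraph of $G-A_2$ containing a cycle. Every edge of $P$ has an end in $A_1$, and the interior of an edge does not meet $\gamma$. So $P$ is drawn in $R_1\cup\gamma$. Let $s$ be the number of vertices of $P$ on $\gamma$. Add to $P$ a new vertex in $R_2$ and join it to these $s$ vertices. As they all belong to $B$, we obtain a simple bipartite planar graph on $|P|+1\ge3$ vertices. By Euler's formula, $e(P)+s\le2(|P|+1)-4$. Hence
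$$e(P)-|P|+2\le|P|-s=|V(P)\cap(A_1\cup B_1)|.$$
Summing this over the disjoint subgraphs of $G-A_2$ given by Lemma \ref{parts}, we get $2f(G-A_2)\le|A_1|+|B_1|$. Therefore
$$2f(G)\le2|A_2|+|A_1|+|B_1|.$$
By symmetry, $2f(G)\le2|A_1|+|A_2|+|B_2|$. Adding the two inequalities gives $4f(G)\le3|A|+|B|-k$, that is,
$$a(G)\ge\frac{|A|+3|B|+k}{4}=\frac{5|G|}{8}+\frac{2k-3|A|+|B|}{8}.$$
Both assertions follow.
\qed

\end{document}
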